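\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Evict}{\mathsf{Evict}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\SplayNet}{\textsf{SplayNet}}
\newcommand{\ScaleNet}{\textsf{ScaleNet}}
\newcommand{\LL}{\mathcal{L}}

\title{Binary Search Tree Networks Can Be $O((\log\log n)^2)$-Competitive, but SplayNet Is Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a binary search tree network, a request names two keys and pays their distance in a tree that can be rotated at unit cost. We give a randomized online network that is $O((\log\log n)^2)$-competitive. No ratio of $o(\log n)$ was known. We also determine the competitive ratio of \SplayNet, the standard algorithm for this model. It is $\Theta(\log n)$ even against a fixed tree, so \SplayNet{} is neither statically nor dynamically optimal.

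\medskip

The upper bound turns the scaling analysis of Guo, Pettie, Skora, and Wan into a construction. Each scale of the network is assembled from the scale below it, and its changes are charged to the visible sets of the optimal tree.
\end{abstract}

\section{Introduction}

A \emph{binary search tree network}~\cite{AHLSS13,SAS16} serves requests between arbitrary pairs of keys, whereas an ordinary binary search tree (BST) serves requests from a single source. It was the first model of a self-adjusting network. Avin and Schmid~\cite{AS18} pose static and dynamic optimality as central open problems for self-adjusting networks: can an online network compete with the best fixed topology, or with the best offline sequence of topologies? The known guarantees are of two kinds.
\begin{description}
\item[(1)] Bounds for BST networks in terms of statistics of the input.
\item[(2)] Competitive ratios for other topologies, under restrictions on the requests.
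\end{description}

The main result of the first kind concerns \SplayNet~\cite{AHLSS13,SAS16}, which splays the two requested keys to their lowest common ancestor. Its amortized cost is bounded by the entropy of the sources plus that of the destinations, up to a constant factor, and it is optimal in special cases such as product distributions. It has distributed~\cite{PSG19} and $k$-ary~\cite{FPM23} versions. The entropy bound yields only the ratio $O(\log n)$, which a fixed balanced tree also achieves.

\medskip

Results of the second kind include static optimality for sparse demands on bounded-degree graphs~\cite{AS21}, constant ratios for a single source in a complete unordered tree~\cite{AMS18,ABS22}, and a $\Theta(\log n)$ ratio for linear demands on a line~\cite{ADS19}. To our knowledge, no BST network was known to be $o(\log n)$-competitive, and the optimality of \SplayNet{} was undecided. We answer both questions.

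\begin{theorem}\label{thm:intro-upper}
There is a randomized online BST network, \ScaleNet, that is $O((\log\log n)^2)$-competitive against an oblivious adversary.
\end{theorem}

\begin{theorem}\label{thm:intro-lower}
The competitive ratio of \SplayNet{} is $\Theta(\log n)$, even against the best fixed BST.
\end{theorem}

Theorem~\ref{thm:intro-upper} rests on the scaling approach that Guo, Pettie, Skora, and Wan~\cite{GPSW26} introduced for the \textsf{Greedy} BST. They use reference trees of branching factor $2^{2^j}$, attach cost measures to each, and relate the scales through sets of visible intervals. We use the same reference trees to \emph{build} the network. A change at one scale disturbs only $O(1)$ intervals of our structure, so the costs of the $O(\log\log n)$ scales add up instead of multiplying.

The new difficulty is that a network has no single preferred child at each reference node. One fixed zigzag path serves all the requests $(x,n+1-x)$ at unit cost, in any order. We replace the preferred child by the set of children that are visible \emph{in the optimal tree}. This set can be large and is unknown to the algorithm, but a sparse random sample of past requests cuts it into pieces of polylogarithmic size.

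\subsection{Related Work}

For ordinary BSTs, dynamic optimality was conjectured by Sleator and Tarjan~\cite{ST85}. The \textsf{Tango} tree~\cite{DHIP07} is $O(\log\log n)$-competitive, by comparison with Wilber's interleave bound~\cite{Wil89}. Chmel et al.~\cite{CHH26} proved a ratio of $O(\log\log n\,(\log\log\log n)^2)$ for splay trees. Guo et al.~\cite{GPSW26} proved $2^{O(\sqrt{\log\log n})}$ for \textsf{Greedy}, which Lewenstein~\cite{Lew26} improved to $O(\log\log n)$. These proofs all depend on the single source. The zigzag example shows that the interleave bound fails for networks, and Theorem~\ref{thm:intro-lower} shows that the result for splay trees does not carry over. Shiran~\cite{Shi25} studies pairwise requests under a different cost model, in which restructuring has a fixed price.

Besides the scaling approach, we borrow the correspondence between BSTs and triangulations~\cite{STT88} and the cut and join operations of \textsf{Tango}~\cite{DHIP07}. Our eviction rule is a variant of flush-when-full paging~\cite{KMRS88}. Cutting long lists at sampled positions is familiar from skip lists~\cite{Pug90}, and charging reference nodes to rotations of the optimum goes back to Wilber~\cite{Wil89}.

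\subsection{Organization}

Section~\ref{sec:prelim} defines the model and the structure maintained at each scale. Section~\ref{sec:upper} presents \ScaleNet{} and derives Theorem~\ref{thm:intro-upper} from two lemmas. Section~\ref{sec:lower}, which needs only the model, proves Theorem~\ref{thm:intro-lower}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The network is a BST on $[n]$. The input $\sigma$ is a sequence of $m$ pairs of distinct keys. On receiving $\sigma(t)$, an algorithm performs any number of rotations, anywhere in the tree, and pays one unit for each. It then pays the distance between the two keys. Other computation is not charged. A rotation changes each distance by $O(1)$, so paying the distance before rotating would affect only constant factors. Let $\OPT\ge m$ be the least cost of serving $\sigma$ offline, from any initial tree. Competitive ratios refer to sequences with $m\ge n$.

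Consider a convex polygon with vertices $0,1,\ldots,n+1$. A \emph{chord} is a pair $(a,b)$ with $a<b$, and it is a \emph{side} if $b=a+1$. A vertex $e$ is \emph{strictly inside} $(a,b)$ if $a<e<b$. Containment of chords means containment of intervals. Chords $(a,b)$ and $(c,d)$ \emph{cross} if $a<c<b<d$ or $c<a<d<b$. They \emph{conflict} if they cross or share an endpoint. Until Section~\ref{sec:lower} we regard each request as a chord.

BSTs correspond to triangulations of the polygon~\cite{STT88}. A node $b$ whose subtree holds the keys strictly between $a$ and $c$ becomes the triangle $(a,b,c)$. A rotation replaces two triangles by two others. For keys $u<v$ we use two facts.
\begin{description}
\item[(G1)] If $(u,v)$ and $(u-1,v+1)$ are chords of the triangulation, then the nodes $u,v$ are adjacent. Indeed, their triangles make up the quadrilateral $u-1,u,v,v+1$.
\item[(G2)] If the nodes $u,v$ are adjacent, then $(u,v)$ is a chord, since it bounds the triangle of the child. Moreover there is no triangle $(a,b,v)$ with $b<u$, since $b$ would lie strictly between $v$ and $u$ on a downward path.
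\end{description}

Fix an optimal execution. At each request, make the two keys adjacent, using at most as many rotations as their distance, and then undo those rotations. This execution has at most $2\,\OPT$ rotations. Let $T^*_t$ be its triangulation at the moment when the keys of $\sigma(t)$ are adjacent.

\subsection{Dissections}

A \emph{dissection} is a non-crossing set of chords that includes $(0,n+1)$ and all sides. Each of its chords $d$ other than a side is tiled by maximal smaller chords $(v_0,v_1),\ldots,(v_{h-1},v_h)$. These form the \emph{face} below $d$, of \emph{size} $h$. A BST \emph{represents} the dissection if, for each face, the keys $v_1,\ldots,v_{h-1}$ form a red-black tree, with the trees of the smaller chords hanging from its external positions.

\begin{lemma}\label{lem:dissection}
Suppose dissections $D,D'$ differ in $\delta\ge1$ chords. A tree representing $D$ can be turned into one representing $D'$ with $O(\delta\log n)$ rotations. If all faces of $D$ have size at most $S$, then $O(\delta\log(\delta S))$ rotations suffice.
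\end{lemma}

\begin{proof}
Adding a chord cuts a range of keys out of a red-black tree, and deleting a chord joins the range back. Each takes $O(1)$ splits and concatenations, hence $O(\log h)$ rotations when the undivided face has size $h$~\cite{DHIP07}. Perform the deletions first. No face then exceeds size $(\delta+1)S$.
\end{proof}

\subsection{Reference Trees and Exposed Segments}

Let $k\ge2$ be the least integer with $2^{2^k}\ge n+2$, and let $H=2^k$. Thus $k=O(\log\log n)$ and $H=\Theta(\log n)$. Let $R_0$ be the complete binary tree of height $H$ with leaves $0,\ldots,2^H-1$. We identify a node with its set of leaves. As in~\cite{GPSW26}, for $0\le j\le k$ the tree $R_j$ consists of the nodes whose height is a multiple of $2^j$.

\begin{itemize}
\item A \emph{segment of scale $j$} is a pair $(z,x)$ in which $x$ is a child of $z$ in $R_j$. It is a path in $R_0$, and a node $y$ is \emph{interior} to it if $x\subsetneq y\subsetneq z$.
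\item A segment of scale $j\ge1$ consists of two \emph{halves} of scale $j-1$. A set of segments is \emph{closed} if it contains the halves of its members.
\item The segment $(z,x)$ is \emph{extreme} if $x$ is the first or last child of $z$. The extreme segments form a closed set that includes all segments of scale $0$.
\item A chord \emph{uses} $(z,x)$ if one endpoint is in $x$ and the other is outside $z$. The segments used by a chord form a closed set.
\end{itemize}

An \emph{exposure} is a closed set $E$ of segments that includes all extreme ones. A child $x$ of $z$ in $R_j$ is \emph{exposed} if $(z,x)\in E$. The union of a maximal run of unexposed children is a \emph{gap} of scale $j$. Let $\Part_j(z)$ be the partition of $z$ into exposed children and gaps. A node is \emph{whole} if it is interior to no segment of $E$. In particular, the root and the leaves are whole.

Let $\LL(E)$ be the family of all gaps and all whole nodes. We identify a member $\{a,\ldots,b-1\}$ with the chord $(a,b)$. If a member crosses a chord $(u,v)$, then it contains exactly one of the integers $u,v$.

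\begin{lemma}\label{lem:family}
Every exposure $E$ has the following properties.
\begin{enumerate}
\item $\LL(E)$ is laminar, and each integer lies in at most $2H$ members.
\item Each member other than a leaf can be partitioned into smaller members, all taken from at most three partitions $\Part_j(z)$.
\item If an exposure $E'$ differs from $E$ in one segment, then $\LL(E')$ and $\LL(E)$ differ in at most four members.
\item A chord that uses only segments of $E$ crosses at most $4k+2$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G$ be a gap of $\Part_j(z)$, and let $y$ be a whole node meeting it. If $y$ contains $z$ or lies within a child of $z$, then $y$ and $G$ are nested. Otherwise $y$ is a union of several children of $z$. None of them is exposed, because $y$ is whole, so $y\subseteq G$.

Next let $G'$ be a gap of $\Part_{j'}(z')$ meeting $G$, with $j'\le j$. If one of $z,z'$ lies within a child of the other, the gaps are nested. Otherwise $z'\subseteq z$ and $G'$ is a union of children of $z$. If one of these were exposed, closure would give an exposed child of $z'$ in $G'$. Hence $G'\subseteq G$. Finally, an integer lies in $H+1$ nodes and in at most $\sum_{j=1}^kH/2^j=H-1$ gaps.

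(2) Let $y$ be a whole node other than a leaf, and let $j$ be largest with $y\in R_j$. A segment with an $R_j$-child of $y$ in its interior has scale greater than $j$. Its top is therefore not $y$, so $y$ is interior to it as well. Thus the children of $y$ are whole, and we can use $\Part_j(y)$.

Now let $G$ be a member that is not a whole node. Choose the least $j$ for which $G$ is a gap of some $\Part_j(z)$. Then $j\ge1$. Any child or grandchild $y$ of $z$ in $R_{j-1}$ with $y\subseteq G$ is whole. Otherwise, closure applied to a segment with $y$ in its interior would give a segment $(z,x)\in E$ of scale $j$ with $x\subseteq y\subseteq G$.

Start from $\Part_{j-1}(z)$. By the proof of (1), each of its gaps is contained in $G$ or disjoint from $G$. At most two of its exposed children $y$ meet $G$ without being contained in it. Replace each such $y$ by $\Part_{j-1}(y)$, all of whose parts are contained in $G$ or disjoint from $G$. The parts contained in $G$ are whole nodes or gaps of scale $j-1$, so none equals $G$.

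(3) Adding a segment replaces one gap by at most two. Its halves are already present, so only its middle node can cease to be whole.

(4) Let $z_j$ be the lowest node of $R_j$ containing both endpoints. Suppose a gap of $\Part_j(z)$ contains exactly one endpoint. The other endpoint is in $z$, since the chord uses only exposed segments. Hence $z=z_j$, which allows $2k$ gaps in all.

Suppose a whole node $y$, not a leaf, contains exactly one endpoint. Let $j<k$ be largest with $y\in R_j$. The parent of $y$ in $R_j$ contains the other endpoint, or else the chord would use a segment of scale $j+1$ with $y$ in its interior. So this parent is $z_j$. This allows $2k$ whole nodes, in addition to two leaves.
\end{proof}

\subsection{Rounding}

A node may have many exposed children, so $\LL(E)$ alone may have large faces. We cut them with a second non-crossing set of chords $F$. Write $\widehat F=F\cup\{(0,n+1)\}$. The \emph{children} of $g\in\widehat F$ are the maximal chords of $F$ properly contained in $g$. For $g=(a,c)$ define a non-decreasing map on the integers by
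\[
\rho_g(e)=\begin{cases}
a&\text{if } e\le a,\\
c&\text{if } e\ge c,\\
\text{the left endpoint of $f$}&\text{if $e$ is strictly inside a child $f$ of $g$},\\
e&\text{otherwise.}
\end{cases}
\]
To \emph{round} a member $I\subseteq(0,n+1)$ of $\LL(E)$, apply $\rho_g$ to both its endpoints, where $g$ is the smallest chord of $\widehat F$ containing $I$. Let $D(E,F)$ consist of the sides, the chords of $\widehat F$, and the rounded members whose endpoints remain distinct.

\begin{definition}
An \emph{anchor} of a node $z$ is an endpoint $b\in z$ of a chord of $F$ whose other endpoint is outside $z$. The pair $(E,F)$ is \emph{$M$-spread} if, for every $j$ and every internal node $z$ of $R_j$, each subinterval of $z$ that contains $M$ exposed children of $z$ also contains an anchor of $z$.
\end{definition}

\begin{lemma}\label{lem:round}
$D(E,F)$ is a dissection, and it has the following properties.
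\begin{enumerate}
\item Adding or deleting one segment of $E$ changes at most four of its chords.
\item Adding or deleting a chord of $F$ that crosses $h$ members of $\LL(E)$ changes at most $2h+1$ of its chords.
\item If $(E,F)$ is $M$-spread, then all its faces have size $O(HM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Members rounded by the same map $\rho_g$ do not cross, since $\rho_g$ is monotone. They lie within $g$ and have no endpoint strictly inside a child of $g$. Hence they cross neither the chords of $F$ nor the members rounded by other maps.

Claim (1) follows from Lemma~\ref{lem:family}(3). For (2), observe that rounding moves an endpoint $e$ of $I$ to the left end of the largest chord of $F$ that crosses $I$ and has $e$ strictly inside. If there is no such chord, $e$ stays. So the rounding of $I$ depends only on the chords that cross $I$.

For (3), we first show that for any $g$, $j$, and $z$,
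\begin{equation}\label{eq:images}
\text{the endpoints of the parts of $\Part_j(z)$ have $O(M)$ distinct images under $\rho_g$.}
\end{equation}
Let $b$ be an anchor of $z$, belonging to $f\in F$. One of the sets $\{e\in z:e<b\}$ and $\{e\in z:e>b\}$ is strictly inside $f$, and the other lies outside $f$, on one side of it. If $g\subseteq f$, then $\rho_g$ is constant on the set outside $f$. Otherwise it is constant on the set inside $f$. Let $b^-$ be the last anchor to whose left $\rho_g$ is constant in $z$, or $\min z$ if there is none. Let $b^+$ be the first anchor to whose right $\rho_g$ is constant in $z$, or $\max z$ if there is none. No anchor lies strictly between $b^-$ and $b^+$, so fewer than $M$ exposed children do. The points of $z$ outside $[b^-,b^+]$ have at most two images. This proves \eqref{eq:images}.

Let $d\in D(E,F)$ be a chord other than a side, and let $g$ be the smallest chord of $\widehat F$ containing it. It suffices to tile $d$ with $O(HM)$ smaller chords of $D(E,F)$. The $\rho_g$-image of any member $J\subseteq g$ is a point or a chord of $D(E,F)$. Indeed, either it is the rounding of $J$, or $J$ lies within a child $f$ of $g$ and the image is a point or $f$.
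\begin{description}
\item[Case: some member $J\subseteq g$ has image $d$.] Take $J$ minimal. It is not a leaf, because the image of a leaf is a point, a side, or a child of $g$. Partition $J$ by Lemma~\ref{lem:family}(2). The images of the parts tile $d$ and differ from $d$. By \eqref{eq:images}, only $O(M)$ of them are not points.
\item[Case: no member $J\subseteq g$ has image $d$.] Then $d\in\widehat F$, so $d=g$. Start with the root of $R_0$, and apply Lemma~\ref{lem:family}(2) repeatedly to any part that overlaps $g$ without being contained in it. Such a part contains the first or last integer of $g$, so there are at most $4H$ applications. The images of the final parts within $g$ tile $d$ and differ from $d$. By \eqref{eq:images}, only $O(HM)$ of them are not points.\qedhere
\end{description}
\end{proof}

\subsection{Visible Sets}

Fix a triangulation $T$ and an internal node $z$ of $R_j$ with $\max z\le n$. We describe visibility from the right. The left is symmetric.

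\begin{definition}
A child $x$ of $z$ is \emph{visible} if $T$ has a chord from $x$ to a vertex on the right of $z$. A \emph{divider} of $z$ is a triangle $(a,b,c)$ of $T$ such that $a$ and $b$ lie in different children of $z$ and $c\notin z$.
\end{definition}

A triangle is a divider of at most one node of $R_j$, namely the lowest one containing $a$ and $b$.

\begin{lemma}\label{lem:visible}
Let $x_0,\ldots,x_h$ be the visible children of $z$ from right to left. Then $x_0$ is the last child of $z$. There are exactly $h$ dividers $(a_i,b_i,c_i)$, where $a_i\in x_i$, $b_i\in x_{i-1}$, and $c_1\le\cdots\le c_h$. Every chord of $T$ from $x_i$ to the right of $z$ contains $(a_i,c_i)$ if $i>0$, and is contained in $(b_{i+1},c_{i+1})$ if $i<h$.
\end{lemma}

\begin{proof}
The chords containing the side $(\max z,\max z+1)$ form a nested chain, in which consecutive chords bound a common triangle. The chords from $z$ to its right are an initial part of this chain. The left endpoint changes only when a chord $(b,c)$ is followed by $(a,c)$, for a triangle $(a,b,c)$. It moves to another child of $z$ exactly when this triangle is a divider, and every divider occurs in this way.
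\end{proof}

We call the $i$th divider the \emph{inner} divider of $x_i$ and the \emph{outer} divider of $x_{i-1}$.

\section{Competitive Analysis of \ScaleNet}\label{sec:upper}

After time $t$, the tree of \ScaleNet{} represents $D(E_t,F_t)$, where $E_t$ and $F_t$ are given by the rules below. Requests made at different times are treated as distinct, even if they are the same chord.

\begin{description}
\item[Live requests.] The request $\sigma(t)$ is \emph{heavy} if it conflicts with more than $H^3$ requests that are live at time $t-1$. A request $\sigma(s)$ is \emph{live} at time $t\ge s$ if it is not heavy and conflicts with fewer than $H^2$ of $\sigma(s+1),\ldots,\sigma(t)$. A segment is \emph{live} if a live request uses it. Whatever is not live is \emph{dead}.

\item[The cache.] The cache is a set of segments, initially empty. At time $t$, for every $j$ and $z$ such that the cache holds more than $4H$ dead segments $(z,\cdot)$ of scale $j$, \emph{evict} all of those segments. Each such batch is a \emph{flush}. Then insert the non-extreme segments used by $\sigma(t)$. Let $E_t$ be the smallest exposure containing the cache.

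\item[The sample.] Each request that is not heavy is \emph{marked} independently with probability $p=H^{-4}$. Let $F_t$ consist of the marked requests that are live at time $t$ and conflict with no later marked request up to time $t$.
\end{description}

Only $F_t$ depends on the random choices, and it is non-crossing. It is a subset of $F_{t-1}\cup\{\sigma(t)\}$, and it keeps every chord of $F_{t-1}$ that does not conflict with $\sigma(t)$.

To serve $r=\sigma(t)=(u,v)$, put $r^+=(u-1,v+1)$. Let $E_t^+$ be $E_t$ together with the segments used by $r^+$. Let $F_t^+$ consist of $r$, $r^+$, and the chords of $F_{t-1}$ that do not conflict with $r$. Such chords cross neither $r$ nor $r^+$, so $F_t^+$ is non-crossing. The algorithm moves through the states
\begin{equation}\label{eq:states}
(E_{t-1},F_{t-1})\to(E_t^+,F_{t-1})\to(E_t^+,F_t^+)\to(E_t^+,F_t)\to(E_t,F_t).
\end{equation}
Each arrow is carried out one segment or chord at a time, deletions first. Segments are deleted in decreasing order of scale and added in increasing order, which keeps the exposure closed. After each change, Lemma~\ref{lem:dissection} is used to update the tree. In the middle state $u$ and $v$ are adjacent by (G1), so the cost of the request is $O(1)$ plus a constant times the number of rotations.

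For each scale $1\le j\le k$ we have one cost measure: $\Evict_j$ is the total number of evictions of segments of scale $j$. Let $\Cost$ be the total cost of \ScaleNet.

\begin{theorem}\label{thm:main}
For every $\sigma$ and every initial tree, $\mathbb{E}[\Cost]=O\bigl(k^2(\OPT+n)\bigr)$.
\end{theorem}

Two lemmas lead to this bound. The first expresses the cost in terms of the measures at all scales. The second compares a single scale with the optimum.

\begin{lemma}\label{lem:cost}
$\displaystyle\mathbb{E}[\Cost]=O\Bigl(k\sum_{j=1}^k\Evict_j+k^2(n+m)\Bigr)$.
\end{lemma}

\begin{lemma}\label{lem:evict}
For $1\le j\le k$, we have $\Evict_j\le 88\,\OPT$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:cost}}

Let $M=20H^{10}$. We first show that, for each fixed $t$,
\begin{equation}\label{eq:spread}
\Pr[(E_t,F_t)\text{ is not $M$-spread}]\le 1/H.
\end{equation}

Fix an internal node $z$ of $R_j$. A non-extreme segment $(z,x)\in E_t$ is a subpath of a cached segment of some scale $i\ge j$, whose top is determined by $z$, $j$, and $i$. If $(z,x)$ is dead, so is that cached segment. The cache holds at most $4H+1$ dead segments with a given scale and top. Hence at most $(k+1)(4H+1)+2\le4H^2$ of the exposed segments $(z,\cdot)$ of scale $j$ are dead.

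Among any $M$ consecutive exposed children of $z$, at least $16H^{10}$ therefore have live segments. Choose a live request using each of them. These requests are distinct, since each has only one endpoint in $z$. For a chosen request $q$, let $S(q)$ consist of $q$ and the later non-heavy requests, up to time $t$, that conflict with it. Then $|S(q)|\le H^2$, and $q\in F_t$ exactly when $q$ is the only marked member of $S(q)$. This has probability at least $p(1-H^2p)\ge p/2$.

By the definition of heavy requests, a request lies in at most $H^3+1\le2H^3$ of the sets $S(q)$. So we can greedily pick $8H^5$ pairwise disjoint sets. Their events are independent, and the probability that the $M$ children contain no anchor of $z$ is at most
\[
(1-p/2)^{8H^5}\le e^{-4H}.
\]
There are at most $2(k+1)2^H$ segments, hence at most this many runs of $M$ consecutive exposed children. A union bound gives \eqref{eq:spread}.

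\medskip

Next we count changes to the exposure. A segment enters $E_t$ only when $\sigma(t)$ uses it and it enters the cache. At scale $j$, the number of cache insertions is $\Evict_j$ plus the number of segments left at the end. The latter is $O(n)$, since only $O(n)$ reference nodes meet $[n]$. Deletions do not outnumber additions, so
\begin{equation}\label{eq:changes}
\sum_t|E_{t-1}\mathbin{\triangle}E_t|=O\Bigl(\sum_j\Evict_j+kn\Bigr).
\end{equation}

We also have $|E_t^+\setminus E_t|\le4k$. To see this, suppose $r^+$ uses $(z,x)$ with $u-1\in x$. If $u\in x$ and $v\notin z$, then $r$ uses the segment too. If $u\notin z$ or $v\in x$, the segment is extreme. In the remaining cases $z$ is the lowest node of $R_j$ containing $\{u-1,u\}$ or $\{u-1,v\}$, which allows two segments per scale. The endpoint $v+1$ is symmetric.

\medskip

Let $\gamma_t$ be the number of chords of $F_{t-1}$ that conflict with $\sigma(t)$. Every exposure that occurs during \eqref{eq:states} consists of segments of $E_{t-1}$ and segments used by $r$ or $r^+$. So if $(E_{t-1},F_{t-1})$ is $M$-spread, then every intermediate state whose chord set includes $F_{t-1}$ is $(M+2)$-spread. In such a state, Lemmas~\ref{lem:dissection} and~\ref{lem:round}(3) show that changing $\delta=O(k)$ chords of the dissection takes $O(\delta\log(kHM))=O(\delta k)$ rotations. In any state it takes $O(\delta H)$ rotations. By \eqref{eq:spread}, the failure of spreading thus adds only $O(\delta)$ in expectation.

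\begin{description}
\item[The first arrow of \eqref{eq:states}.] It changes at most $|E_{t-1}\mathbin{\triangle}E_t|+4k$ segments. By Lemma~\ref{lem:round}(1), each has expected cost $O(k)$.

\item[The other arrows, when $\gamma_t=0$.] All states include $F_{t-1}$. The only chords added or deleted are $r$ and $r^+$, which use only segments of $E_t^+$. By Lemmas~\ref{lem:family}(4) and~\ref{lem:round}(2), each of these steps changes $O(k)$ chords of the dissection. The last arrow deletes at most $4k$ segments. The contribution to the expected cost is $O(k^2)$.

\item[The other arrows, when $\gamma_t>0$.] At most $2\gamma_t+4$ chords are added or deleted, and each crosses at most $4H$ members by Lemma~\ref{lem:family}(1). Together with the last arrow, this costs $O(\gamma_tH^2)$. A request belongs to the sample only while it is marked and live, so it contributes at most $pH^2$ to $\mathbb{E}[\sum_t\gamma_t]$. Over all $t$, the expected cost of this case is $O(mpH^4)=O(m)$.
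\end{description}

The initial tree can be turned into one representing $D(E_0,\emptyset)$ with $O(n)$ rotations~\cite{STT88}. Summing these costs and applying \eqref{eq:changes} proves Lemma~\ref{lem:cost}.

\subsection{Proof of Lemma~\ref{lem:evict}}

Fix the scale $j$. Consider an eviction of $(z,x)$ at time $t$, and let $q=\sigma(s)=(u,v)$ be the last request before time $t$ that used $(z,x)$. Then $q$ is dead at time $t$. Different evictions of the same segment have disjoint time intervals $(s,t]$, and in particular have different requests $q$.

We count the evictions with $u\in x$. Those with $v\in x$ are symmetric. By (G2), $q$ is a chord of $T_s^*$, so $x$ is visible in $T_s^*$. Cached segments are not extreme, so $x$ has an inner divider there. Assign each eviction to the first of the following cases that applies.

\begin{description}
\item[Case 1: $q$ is heavy.] While a request is live, it meets at most $H^2$ later conflicting requests. A heavy request accounts for more than $H^3$ such meetings, so there are at most $m/H$ heavy requests. The left endpoint of each lies in the bottom node of at most $H$ segments of scale $j$. This case has at most $m$ evictions.

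\item[Case 2: the dividers of $x$ change.] That is, a rotation between $T_s^*$ and $T_t^*$ creates or destroys a divider of $z$ with a vertex in $x$. Charge the eviction to that rotation. A rotation involves four triangles. Each is a divider of at most one node of $R_j$ and has vertices in two of its children. A segment charges a given rotation at most once. This case has at most $8\cdot2\,\OPT$ evictions.
\end{description}

From now on, $x$ is visible in all of $T^*_s,\ldots,T^*_t$ and has the same inner divider $(a,b,c)$ throughout. It also has the same outer divider $(a',b',c')$ throughout, or none at all. For a vertex $e$ on the right of $z$, let $y(e)$ be the lowest common ancestor of $z$ and $e$ in $R_0$.

\begin{description}
\item[Case 3: $x$ has no outer divider, or $y(c)\ne y(c')$.] Apply Lemma~\ref{lem:visible} to $z$ in $T_t^*$. The nodes $y(c_1),\ldots,y(c_h)$ ascend a path of $R_0$, so at most $H$ children of $z$ meet this condition at time $t$. A flush evicts more than $4H$ segments. This case has at most $\Evict_j/4$ evictions.

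\item[Case 4: $c'=v$.] Lemma~\ref{lem:visible} gives $b'\le u$, and then (G2) gives $b'=u$. So the outer divider is the triangle of node $u$ in $T_s^*$. This triangle determines $z$ and $x$, so each request accounts for at most one such eviction. This case has at most $m$ evictions.

\item[Case 5: all other evictions.] By Lemma~\ref{lem:visible} we have $(a,c)\subseteq q\subseteq(b',c')$. Hence
\[
b'\le u\le a,\qquad a,b'\in x,\qquad c\le v<c'.
\]
Since $q$ is dead but not heavy, at least $H^2$ requests $\sigma(\tau)$ with $s<\tau\le t$ conflict with it. Charge $1/H^2$ to each of them.

We claim that each such request $(e,e')$ has an endpoint in $x$ or in the half-open interval $[c,c')$. This is clear if it shares an endpoint with $q$. Otherwise it crosses $q$. Being a chord of $T_\tau^*$, it crosses neither $(a,c)$ nor $(b',c')$. If $e<u<e'<v$, then $e\ge b'$, so $e\in x$. If $u<e<v<e'$, then either $e\le a$, so that $e\in x$, or $e\ge c$, so that $e\in[c,c')$.

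Now fix $\tau$ and an endpoint $e$ of $\sigma(\tau)$. The evictions that charge $\sigma(\tau)$ concern distinct segments. At most $H$ of them have $e\in x$. If $e\in[c,c')$, then $y(c)=y(c')$ is one of the $H$ proper ancestors of $e$. We show that this ancestor $y$ and the height of $x$ determine the segment.

Suppose that two of the segments, with bottom nodes $x$ and $\tilde x$, agree in both respects, and that $x$ is on the left of $\tilde x$. Both nodes lie in the left child of $y$. The triangulation $T_\tau^*$ has the chords $(a,c)$ and $(\tilde b',\tilde c')$, which start in $x$ and $\tilde x$ and end in the right child of $y$. They do not cross, so $\tilde c'\le c$. The intervals $[\tilde c,\tilde c')$ and $[c,c')$ are then disjoint and cannot both contain $e$.

Thus a request is charged by at most $2(H+H^2)\le4H^2$ evictions. This case has at most $4m$ evictions.
\end{description}

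Adding the five cases and their mirror images gives
\[
\Evict_j\le2\left(\tfrac14\Evict_j+6m+16\,\OPT\right).
\]
Hence $\Evict_j\le24m+64\,\OPT\le88\,\OPT$, which proves Lemma~\ref{lem:evict}.

\subsection{Proof of Theorem~\ref{thm:main}}

Substituting Lemma~\ref{lem:evict} into Lemma~\ref{lem:cost} and using $m\le\OPT$, we get
\[
\mathbb{E}[\Cost]=O\bigl(k\cdot k\cdot\OPT+k^2(n+m)\bigr)=O\bigl(k^2(\OPT+n)\bigr).
\]
For $m\ge n$ this is $O((\log\log n)^2\,\OPT)$, which also proves Theorem~\ref{thm:intro-upper}.

\section{Competitive Analysis of \SplayNet}\label{sec:lower}

Requests are now ordered pairs. On request $(u,v)$, \SplayNet~\cite{SAS16} splays $u$ to the position of the lowest common ancestor of $u$ and $v$, and then splays $v$ until it is a child of $u$. Each splay performs zig-zig and zig-zag steps from the bottom up, followed by a single rotation if one level remains. The total cost is $O((m+n)\log n)$ by the access lemma~\cite{ST85,SAS16}. Theorem~\ref{thm:intro-lower} therefore follows from the next statement.

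\begin{theorem}\label{thm:splaynet}
For all sufficiently large $n$, every initial tree, and every $m\ge n$, there is a sequence of $m$ requests on which \SplayNet{} pays $\Omega(m\log n)$ and some fixed BST pays $O(m)$.
\end{theorem}

Rename the keys $-N,\ldots,N$. If $n$ is even there is one more key $N+1$, which is never requested. The fixed tree is the zigzag path
\[
-N,\ N,\ -(N-1),\ N-1,\ \ldots,\ -1,\ 1,\ 0,
\]
with $N+1$ as the right child of $N$ if it exists. Call a request \emph{cheap} if the absolute values of its keys differ by at most $3$. A cheap request costs the fixed tree at most $7$. We use cheap requests to keep returning the key $0$ to the top of the \SplayNet{} tree, where it separates each negative key from its mirror image.

Write $a\searrow b$ if $b$ is the right child of $a$, and $a\swarrow b$ if $b$ is the left child of $a$. Suppose $a$ and $a+1$ both lie in the left subtree of $0$, or both in its right subtree. The request $(a,a+1)$ changes only that subtree and makes the two keys adjacent. One of them then has odd depth below $0$. We say that this request \emph{selects} that key. When a selected key is splayed past $0$, its double steps first make it a child of $0$.

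\begin{lemma}\label{lem:lift}
Suppose $p\searrow q\swarrow0$ and $p\le-3$. Three cheap requests rearrange the subtree of $p$ so that its root is some $s\in\{p+1,p+2\}$ with $s\searrow0$. The mirror statement also holds.
\end{lemma}

\begin{proof}
The left subtree of $0$ consists of the keys between $p$ and $0$. Select $s\in\{p+1,p+2\}$ and request $(p,s)$. The key $p$ does not move. The key $s$ becomes the left child of $0$ and then takes a zig-zig step past $0$ and $q$. This gives $p\searrow s\searrow0\searrow q$. The request $(s,p)$ now rotates $s$ above $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:splaynet}}

Call a tree \emph{ready} if its root $w$ has $N-3\le|w|\le N$ and $0$ is a child of $w$. At most three requests make any tree ready. Move $0$ to the root by a request from $0$ to the root, select $w\in\{-N,-N+1\}$, and request $(w,0)$. These cost the fixed tree $O(n)$.

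We describe a round of eleven cheap requests that starts and ends with a ready tree. Assume $w<0$. The other case is the mirror image. The keys $-N+4,\ldots,-4$ all lie in the left subtree of $0$, so one of them, say $a$, has depth $d\ge\log_2(N-7)$ below $0$.

\begin{enumerate}
\item Select $p\in\{a,a+1\}$ and $q\in\{-a-1,-a\}$, and request $(p,q)$. The lowest common ancestor is $0$. The splay of $p$ ends with a single rotation over $0$ and leaves the right subtree of $0$ intact. The splay of $q$ also ends with a single rotation over $0$. Now $w\searrow p\searrow q\swarrow0$.
\item Apply Lemma~\ref{lem:lift}. Now $w\searrow s\searrow0$, and all positive keys lie in the right subtree of $0$.
\item Select $q'\in\{N-1,N\}$ and request $(q',w)$. The key $q'$ becomes the right child of $0$, takes a zig-zig step past $0$ and $s$, and rotates over $w$. Now $q'$ is the root and $q'\swarrow w\searrow0$.
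\item Apply the mirror image of Lemma~\ref{lem:lift}. The root becomes $q'-1$ or $q'-2$, with left child $0$. The tree is ready again.
\end{enumerate}

Let $\ell$ be the distance between $a$ and $a+1$ at the start of the round. Their lowest common ancestor has depth at least $d-\ell$ below $0$, so $p$ has at least this depth after it is selected. The keys $p$ and $q$ are thus at distance at least $d-\ell$ when they are requested. \SplayNet{} makes each requested pair adjacent, so step 1 costs $\Omega(\ell)+\Omega(d-\ell)=\Omega(\log n)$. Repeating the round until $m$ requests have been made proves Theorem~\ref{thm:splaynet}.

\section{Conclusion}\label{sec:conclusion}

BST networks admit a competitive ratio that is polynomial in $\log\log n$, while splaying has the same ratio as a fixed balanced tree. The scaling approach survives the loss of the interleave bound because the visible sets of the optimum can take the place of preferred children.

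We have not shown that a dynamically optimal network exists, and our ratio is the square of the ratio of \textsf{Tango} for a single source. One factor of $\log\log n$ is the number of scales. The other is the cost of cutting a face of polylogarithmic size, so faces of constant size would give $O(\log\log n)$. \ScaleNet{} also uses randomness and centralized bookkeeping. We do not know whether a deterministic or a local algorithm can be $o(\log n)$-competitive.

\end{document}
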